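\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}

\def\bF{\mathbb F}
\def\bu{\mathbf u}
\def\bi{\mathbf i}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Pointless curves and linear generators]{Pointless hyperelliptic curves and linear generators over finite fields of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11T24 (primary); 11G20, 11T06, 11T30 (secondary)}
\keywords{Weil's bound, pointless curves, generators of finite fields, Stepanov's method}

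\begin{abstract}
Let $q=p^m$, where $m\ge 3$ is odd and $p$ is a large prime. We show that the monic linear polynomials generate the units modulo any squarefree polynomial over $\bF_q$ of degree at most $p^{(m+1)/2-\eps}$. Weil's bound gives this only up to degree about $p^{m/2}$, and an example of Stepanov shows that our exponent is optimal. It follows that the least genus of a pointless hyperelliptic curve over $\bF_{p^m}$ is $p^{\lceil m/2\rceil+o(1)}$ for every $m\ge2$. The main tools are Cochrane's product form of Stepanov's method, an interpolation lemma in small characteristic, and a rank estimate obtained by counting poles.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned here with the degree at which a polynomial over a finite field can first take nothing but square values. Let $q=p^m$ be odd, and let $f\in\bF_q[x]$ be squarefree of degree $n\ge1$. If every value of $f$ on $\bF_q$ is a non-zero square, then Weil's bound forces
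\begin{equation}\label{weilrange}
n\ge \sqrt q+1.
\end{equation}
When $m$ is even, this has the right order of magnitude, since $f$ can be made to take its values in the subfield of order $\sqrt q$. When $m\ge3$ is odd there is no such subfield. In this case Stepanov \cite{Ste1992} observed that the polynomial
\begin{equation}\label{stepanov}
\big(x+x^{p^{(m-1)/2}}\big)\big(x+x^{p^{(m+1)/2}}\big),
\end{equation}
whose degree is roughly $\sqrt{pq}$, takes only square values. This leaves a gap of a factor $\sqrt p$. Elementary and geometric methods have sharpened the constant in Weil's bound in various ranges, see Korobov \cite{Kor1971}, Stark \cite{Sta1973} and St\"ohr--Voloch \cite{SV1986}, but to our knowledge the exponent in \eqref{weilrange} has not been improved for any odd $m\ge 3$.

After multiplying $f$ by a non-square, this becomes a question about hyperelliptic curves which are \emph{pointless}, in that they have no rational points. The genera of such curves have been investigated by Howe--Lauter--Top \cite{HLT2005} and Becker--Glass \cite{BG2013}, among others. Write $g(q)$ for the least genus of a pointless hyperelliptic curve over $\bF_q$. One consequence of our work is that Stepanov's example, rather than Weil's bound, gives the true exponent.

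\begin{corollary}\label{pointless}
Let $\eps>0$, and let $p$ be a prime which is sufficiently large in terms of $\eps$. Then, for every $m\ge2$,
\[
p^{\lceil m/2\rceil-\eps}\le g(p^m)\le p^{\lceil m/2\rceil}.
\]
\end{corollary}

The new part of this is the lower bound for odd $m$. It comes from the following statement, which covers characters of every order.

\begin{thm}\label{main}
Let $\eps>0$, let $p$ be a prime which is sufficiently large in terms of $\eps$, and let $q=p^m$ with $m\ge3$ odd. Let $h\in\bF_q[x]$ be squarefree, with
\[
1\le \deg h\le p^{(m+1)/2-\eps},
\]
and let $\cC\subseteq\bF_q$ be a set of at least $(1-p^{-\eps})q$ elements, none of which is a root of $h$. Then the quotients
\[
(x-c)/(x-c')\qquad (c,c'\in\cC)
\]
generate $(\bF_q[x]/(h))^\times$. Equivalently, no non-trivial Dirichlet character modulo $h$ is constant on $\{x-c:c\in\cC\}$.
\end{thm}

\noindent
The lower bound required of $p$ does not depend on $m$. Note that one may always take $\cC$ to be the set of all $c\in\bF_q$ with $h(c)\ne0$.

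The case of an irreducible modulus has a history of its own. Let $\alpha$ have degree $n$ over $\bF_q$. Chung \cite{Chu1989} studied the Cayley graph of $\bF_{q^n}^\times$ defined by the line $\alpha+\bF_q$, and a character sum estimate of Katz \cite{Kat1989} shows that this graph is connected when $n<\sqrt q+1$. The general question of when a line generates was taken up by Wan \cite{Wan1997}. For fields of odd degree we extend the range by a factor $p^{1/2-\eps}$.

\begin{corollary}\label{line}
Let $\eps,p,m,q$ be as in Theorem \ref{main}, and let $\alpha$ have degree $n$ over $\bF_q$, where $2\le n\le p^{(m+1)/2-\eps}$. Then $\alpha+\bF_q$ generates $\bF_{q^n}^\times$.
\end{corollary}

Specialising instead to characters which factor through the norm, we obtain a result on power residues.

\begin{corollary}\label{powers}
Let $\eps,p,m,q$ be as in Theorem \ref{main}, and let $d\ge2$ divide $q-1$. Suppose that $f\in\bF_q[x]$ is not a constant multiple of a $d^{\mathrm{th}}$ power, and has at most $p^{(m+1)/2-\eps}$ distinct roots in $\overline{\bF}_q$. Then the non-zero values of $f$ on $\bF_q$ do not all lie in one coset of $(\bF_q^\times)^d$.
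\end{corollary}

The exponent $(m+1)/2$ cannot be increased in Theorem \ref{main} or in Corollary \ref{powers}. This can be read off from \eqref{stepanov}, as follows.

\begin{exmp}\label{oddex}
Let $p$ and $m\ge3$ be odd, and put
\[
P=p^{(m-1)/2},\qquad f_1=1+x^{P-1},\qquad f_2=1+x^{pP-1}.
\]
For $c\in\bF_q$ we have $(c+c^P)^{pP}=c+c^{pP}$, so that
\[
f_1(c)f_2(c)=c^{pP-1}f_1(c)^{pP+1}\qquad(c\ne0).
\]
A root of $f_1$ in $\bF_q$, or a common root of $f_1$ and $f_2$, would satisfy $c^P=-c$ and $c^p=c$, and hence would be zero, which is absurd. Thus $f=f_1f_2$ is squarefree of even degree $pP+P-2$, and all its values are non-zero squares. The quadratic character of the norm is then a non-trivial character modulo $f$ which equals $1$ at every $x-c$. Moreover, if $\nu$ is a non-square, then $y^2=\nu f(x)$ is pointless of genus $(pP+P)/2-2$. For general $d$, the polynomial $(xf_1)^a(xf_2)$ takes only $d^{\mathrm{th}}$ power values whenever $d\mid a+pP$.
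\end{exmp}

For even $m$, on the other hand, there is no power of $p$ to be gained over Weil's bound.

\begin{exmp}\label{evenex}
Let $q=Q^2$ be odd, and let $\nu_0$ be a non-square in $\bF_Q$. The squarefree polynomial $f=x^{2Q+2}-\nu_0$ maps $\bF_q$ into $\bF_Q^\times$, which consists of squares of $\bF_q$. If $\nu$ is a non-square in $\bF_q$, then $y^2=\nu f(x)$ is pointless of genus $Q$.
\end{exmp}

The modulus in Example \ref{oddex} is reducible, and we do not know whether the exponent in Corollary \ref{line} is optimal. We also do not determine the threshold for prime fields, nor do we obtain cancellation in the associated character sums.

\bigskip

Our argument builds on recent work of Cochrane \cite{Coc2026}, who showed that a Paley graph of prime order $p$ has clique number $O(p^{2/5})$, improving on Hanson--Petridis \cite{HP2021}. Three ideas are taken from his paper: multiplying together the Taylor series of translates and using a differential identity to save dimensions (Lemma \ref{span}), forcing a linear relation on a grid (Lemma \ref{relation}), and differentiating that relation to obtain many more (Lemma \ref{upper}). In our setting the number of branch points exceeds the characteristic, and the non-vanishing argument has to be of a different kind.

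Here is an outline. A character which is constant on linear polynomials yields a product $\prod_j(z-\alpha_j)^{E_j}$ which is constant on most of $\bF_q$, and in which each exponent has $m$ digits in base $p$. We differentiate only with respect to the variable $z^P$ belonging to the \emph{middle} digit, where $P=p^{(m-1)/2}$. The higher digits contribute $p^{\mathrm{th}}$ powers, and the lower digits contribute a polynomial of degree $o(q)$, which can be absorbed. Fewer than $p$ derivatives are then needed. We form a space of functions on $\bF_q^k$ out of these derivatives, and show that the constancy of the character makes its dimension a very small fraction of $q^k$. On the other hand, we show unconditionally that the dimension is at least $\delta_kq^k$, by exhibiting many elements with independent poles and inducting on $k$. This last step rests on an interpolation lemma, whose proof uses the identity $q=pP^2$.

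\subsection*{Organisation}
Weil's bound, a Wronskian estimate and the relevant spaces of functions are set out in \S2. We prove the interpolation lemma in \S3, and the lower bound for the dimension in \S4. The matching upper bound is in \S5, where we also deduce Theorem \ref{main} and its corollaries.

\subsection*{Notation}
From now on $m\ge3$ is odd, and
\[
q=p^m,\qquad P=p^{(m-1)/2},\qquad\text{so that}\qquad q=pP^2,\quad P\ge p.
\]
We write $\bF$ for an algebraic closure of $\bF_q$, and $K=\bF(X)$. The symbols $\ll$, $\asymp$ and $O(\cdot)$ have their usual meanings, and $o(\cdot)$ refers to the limit $p\to\infty$, uniformly in $m$. Indices described only by an upper bound, as in $r<M$, run over non-negative integers. The fractional part of $y$ is $\{y\}$, and $(y)_r=y(y-1)\cdots(y-r+1)$.

\section{Preliminaries}

\subsection{Weil's bound}
We need the following consequence of the Riemann hypothesis for curves, see \cite[\S2]{Wan1997}. It is used only to dispose of moduli of small degree.

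\begin{lemma}\label{weil}
Let $h\in\bF_q[x]$ have degree $n\ge1$, and let $\chi$ be a non-trivial complex character of $(\bF_q[x]/(h))^\times$, extended by zero. Then
\[
\Big|\sum_{c\in\bF_q}\chi(x-c)\Big|\le(n-1)\sqrt q.
\]
\end{lemma}

\subsection{A Wronskian estimate}
Throughout \S\S2--4, let $\beta_1,\dots,\beta_n\in\bF$ be distinct, and put
\[
H(w)=\prod_{j=1}^n(w-\beta_j).
\]
The next lemma is a variant of an argument of Guruswami--Kopparty \cite{GK2016}, adapted to degrees larger than $p$. Recall that elements of $\bF(w)$ which are linearly independent over the field of constants $\bF(w^p)$ have non-zero Wronskian.

\begin{lemma}\label{wronskian}
Let $D,J,L$ be positive integers with $D\le pP$ and $J\le p$. Let
\[
F=\sum_{l<L}w^{pPl}F_l(w),
\]
where the $F_l\in\bF[w]$ have degree less than $D$ and are not all zero. If $F$ has a divisor $\prod_j(w-\beta_j)^{\mu_j}$ with $0\le\mu_j\le J$ for all $j$, then
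\[
\mu_1+\dots+\mu_n\le L(D+n+PJ).
\]
\end{lemma}

\begin{proof}
As $D\le pP$, the polynomial $F$ is non-zero and of degree less than $LpP$. It therefore has at most $LP$ roots of multiplicity at least $p$, and these contribute at most $LPJ$ to the sum.

Choose from among the $F_l$ a basis $A_1,\dots,A_b$ for their span over $\bF(w^p)$. Its Wronskian $\Delta$ is a non-zero polynomial of degree at most $LD$. Write $F=\sum_ic_iA_i$ with $c_i\in\bF(w^p)$, and suppose that $F$ has order less than $p$ at $\beta_j$. Then some $c_i$ has order less than $p$ at $\beta_j$. This order is a multiple of $p$, so it is at most $0$. Now $c_i\Delta$ is the Wronskian obtained on replacing $A_i$ by $F$, so it has order at least $\mu_j-L$ at $\beta_j$, and hence so does $\Delta$. These indices $j$ therefore contribute at most $LD+Ln$.
\end{proof}

\subsection{Derivatives of products of translates}\label{setup}
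Let $s_1,\dots,s_n$ be non-negative integers, let $\sigma_j$ be the least non-negative residue of $s_j$ modulo $p$, and put
\[
\Psi(w)=\prod_{j=1}^n(w-\beta_j)^{s_j}.
\]
Given $0<\gamma<1/2$, we call $j$ \emph{$\gamma$-good} if $\gamma p\le\sigma_j\le(1-\gamma)p$.

Let $k\ge0$, and let $\bu=(u_1,\dots,u_k)$ be a vector of indeterminates. Writing $\partial=\partial/\partial X$, define
\[
G=\prod_{i=1}^kH(X+u_i^P),\qquad \Psi_\bu=\prod_{i=1}^k\Psi(X+u_i^P),\qquad \nabla F=\Psi_\bu\,\partial(F/\Psi_\bu),
\]
and
\[
W_r=W_r(X,\bu)=\frac{\Psi_\bu}{r!}\,\partial^r(\Psi_\bu^{-1})\qquad(r<p).
\]
Then $W_0=1$, and $\nabla W_r=(r+1)W_{r+1}$ for $r<p-1$. By induction, $G^rW_r$ is a polynomial, and
\begin{equation}\label{degrees}
\deg_X(G^rW_r)\le knr,\qquad \deg_{u_i}(G^rW_r)\le nPr\quad(1\le i\le k).
\end{equation}
If we specialise $\bu$ to a point of $\bF_q^k$, and if $X_0\in\bF$ satisfies $G(X_0,\bu)\ne0$, then Taylor's formula gives
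\begin{equation}\label{taylor}
\frac{\Psi_\bu(X_0)}{\Psi_\bu(X_0+U)}=\sum_{r<p}W_r(X_0,\bu)U^r+O(U^p).
\end{equation}

Let $\cQ_k(e)$ be the space of polynomials in $\bF[\bu]$ of degree less than $e$ in each variable. For $M\le p$, let $\cV_k(e,M)\subseteq K(\bu)$ be the $K$-span of the functions
\begin{equation}\label{generators}
QW_r\qquad(Q\in\cQ_k(e),\ r<M).
\end{equation}
Specialising $\bu$ to each point of the \emph{grid} $\bF_q^k$ maps $\cV_k(e,M)$ to the space of $K$-valued functions on $\bF_q^k$. We write $\rho_k(e,M)$ for the dimension of the image. This is the quantity that we shall estimate in two ways. The following lemma extends \cite[\S3.2]{Coc2026}.

\begin{lemma}\label{span}
Let $k\ge1$, $e\ge nP$ and $M\le p$. Then there is a set $\cB$ of at most
\[
e^k+kMnPe^{k-1}
\]
of the functions \eqref{generators}, such that each of the functions \eqref{generators} is an $\bF[X]$-linear combination of elements of $\cB$.
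\end{lemma}

\begin{proof}
We have $G\,\partial(\Psi_\bu^{-1})=(GW_1)\Psi_\bu^{-1}$. Differentiating this $r-1$ times shows, for $1\le r<p$, that $GW_r$ is a combination of $W_0,\dots,W_{r-1}$ whose coefficients lie in $\bF[X,\bu]$ and have degree at most $nP$ in each $u_i$.

Let $\cB$ consist of the functions $\bu^\bi W_r$ in \eqref{generators} for which either $r=0$ or some exponent of the monomial $\bu^\bi$ is less than $nP$. Then
\[
|\cB|\le e^k+M\big(e^k-(e-nP)^k\big)\le e^k+kMnPe^{k-1}.
\]
Any other monomial $\bu^\bi\in\cQ_k(e)$ equals $\bu^\bi(u_1\cdots u_k)^{-nP}G$ plus an $\bF[X]$-linear combination of monomials in $\cQ_k(e)$ of smaller total degree. The lemma follows by induction on $r$, and then on the total degree.
\end{proof}

\section{An interpolation lemma}

We shall need polynomials $R(X,u)$ of small degree with prescribed Taylor expansions in $X$ at the $nq$ points $(\beta_j-a^P,a)$, where $a\in\bF_q$. We begin with a statement in one variable.

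\begin{lemma}\label{onevar}
Let $D,J,L$ be positive integers with
\[
4(n+PJ)\le D\le pP\qquad\text{and}\qquad nJ\le LD.
\]
Then the monomials $w^{i+pPl}$, for $i<4D$ and $l<2L$, span $\bF[w]/(H^J)$.
\end{lemma}

\begin{proof}
If not, there is a non-zero linear functional $\xi$ on $\bF[w]$ which kills these monomials and the ideal $(H^J)$. Let $(H_0)$ be the largest ideal in its kernel, so that $H_0\mid H^J$, and put $T=\deg H_0$. The bilinear form $(A,B)\mapsto\xi(AB)$ is non-degenerate on $\bF[w]/(H_0)$. Moreover $T>4D$, for otherwise the $w^i$ with $i<4D$ would span this quotient.

Put $L'=\lfloor T/(2D)\rfloor+1$. Then
\[
T/2<L'D<3T/4,
\]
and in particular $L'\le L$, since $T\le nJ\le LD$. Let $I$ be the span of the monomials $w^{i+pPl}$ with $i<D$ and $l<L'$. These are distinct, so $\dim I=L'D>T/2$. The image of $I$ in $\bF[w]/(H_0)$ is totally isotropic, so its dimension is at most $T/2$. Hence some non-zero element of $I$ is divisible by $H_0$. Our hypotheses ensure that $J\le p$, so Lemma \ref{wronskian} gives
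\[
T\le L'(D+n+PJ)\le\tfrac54L'D<\tfrac{15}{16}T,
\]
which is a contradiction.
\end{proof}

\begin{prop}\label{interp}
Let $e$ and $J$ be positive integers with
\[
100P(n+PJ)\le e\le\min\{q,nPJ\}.
\]
For each $a\in\bF_q$, let $t_a\in\bF[X]$. Then there exists $R\in\bF[X,u]$, with $\deg_uR<e$ and $\deg_XR<49nJq/e$, such that
\[
R(X,a)\equiv t_a(X)\pmod{H(X+a^P)^J}\qquad(a\in\bF_q).
\]
\end{prop}

\begin{proof}
Put $D=\lfloor e/(5P)\rfloor$ and $L=\lceil nJ/D\rceil$. Then $D\ge e/(6P)$, the hypotheses of Lemma \ref{onevar} hold, and
\[
L\le 7nPJ/e,\qquad L\le J\le D/4.
\]
As polynomials in $a$, the expressions $(w-a^P)^{i}a^{j}$ with $i<pP$ and $j<P$ have leading coefficients $\pm1$ and degrees $0,1,\dots,q-1$. By Lagrange interpolation, there are therefore $S_{ij}\in\bF[w]$ such that
\[
\sum_{i<pP}\sum_{j<P}(w-a^P)^ia^jS_{ij}(w)\equiv t_a(w-a^P)\pmod{H(w)^J}\qquad(a\in\bF_q).
\]
By Lemma \ref{onevar}, we may take $S_{ij}(w)=\widetilde S_{ij}(w,w^{pP})$, where $\widetilde S_{ij}$ has degree less than $4D$ in its first variable and less than $2L$ in its second. Set
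\[
R(X,u)=\sum_{i<pP}\sum_{j<P}X^iu^j\,\widetilde S_{ij}(X+u^P,X^{pP}+u).
\]
If $a\in\bF_q$ and $w=X+a^P$, then $w^{pP}=X^{pP}+a^q=X^{pP}+a$, so $R$ satisfies the required congruences. Finally,
\[
\deg_uR<4PD+2L\le e
\]
and
\[
\deg_XR<pP+4D+2LpP\le7LpP\le49nJq/e.\qedhere
\]
\end{proof}

\section{A lower bound for the rank}

The goal of this section is the following estimate, in which nothing is assumed about the values of $\Psi$ on $\bF_q$.

\begin{prop}\label{lower}
For each $k\ge1$ there exists $\delta_k>0$, depending only on $k$, with the following property. Suppose that at least half of the indices $j$ are $\gamma$-good, and that $n/q$ is sufficiently small in terms of $k$. Let $e$ and $M$ be integers with
\[
200nP\le e\le q\qquad\text{and}\qquad\frac{16^kq^k}{nPe^{k-1}}\le M\le\frac{\gamma p}{100}.
\]
Then $\rho_k(e,M)\ge\delta_kq^k$.
\end{prop}

Fix $e$. For $X_0\in\bF$, put
\[
\Omega_k(X_0)=\{\bu\in\bF_q^k:G(X_0,\bu)\ne0\},
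\]
and note that this omits at most $knq^{k-1}$ points of the grid. For $1\le N\le p$, let $\tau_k(X_0,N)$ be the dimension of the $\bF$-span of the functions
\[
\bu\mapsto Q(\bu)W_r(X_0,\bu)\qquad(Q\in\cQ_k(e),\ r<N)
\]
on $\Omega_k(X_0)$, and let $\tau_k(N)$ be the minimum of $\tau_k(X_0,N)$ over all $X_0\in\bF$. In particular $\tau_0(N)=1$. We shall pass alternately from $\rho_k$ to $\tau_k$, and from $\tau_{k-1}$ to $\rho_k$.

\subsection{Specialisation}

\begin{lemma}\label{special}
If $k\ge1$ and $2M\le p$, then $\tau_k(2M)\ge\rho_k(e,M)-2knq^{k-1}$.
\end{lemma}

\begin{proof}
Put $\rho=\rho_k(e,M)$. Consider the matrix with rows indexed by $\bu\in\bF_q^k$ whose columns are the functions $G^MQW_r$, where $Q\in\cQ_k(e)$ is a monomial and $r<M$. It has a non-zero $\rho\times\rho$ minor $\Delta\in\bF[X]$, and $\deg\Delta\le\rho knM$ by \eqref{degrees}.

Let $X_0\in\bF$, and put $\tau=\tau_k(X_0,2M)$ and $U=X-X_0$. For $\bu\in\Omega_k(X_0)$, multiply the corresponding row by $G^{-M}\Psi_\bu(X_0)/\Psi_\bu(X)$, which is a unit in $\bF[[U]]$. By \eqref{taylor}, its entries become
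\[
Q(\bu)\sum_{l<M}\binom{r+l}{r}W_{r+l}(X_0,\bu)U^l+O(U^M).
\]
Modulo $U^M$, these rows therefore span a space of dimension at most $\tau$ over $\bF$. After row operations over $\bF$, at least $\rho-\tau-knq^{k-1}$ rows of our minor are divisible by $U^M$. Hence $\Delta$ has order at least $M(\rho-\tau-knq^{k-1})$ at $X_0$.

For $a\in\bF_q$, replacing $X$ by $X+a^P$ in $G$ and $W_r$ has the same effect as adding $a$ to each $u_i$, and the latter operation preserves $\cQ_k(e)$. Thus $\tau_k(X_0+a^P,2M)=\tau$, and the same bound holds at all $q$ of these points. We conclude that
\[
qM(\rho-\tau-knq^{k-1})\le\rho knM\le knMq^k,
\]
which is the desired inequality.
\end{proof}

\subsection{Counting poles}

\begin{lemma}\label{step}
Let $k\ge1$. Suppose that at least half of the indices $j$ are $\gamma$-good, and that $200nP\le e\le q$. Let $N\ge e/(nP)$ be an integer, and suppose that $M=4\lceil q/e\rceil N$ is at most $\gamma p/100$. Then
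\[
\rho_k(e,M)\ge\frac{q\,\tau_{k-1}(N)}{4(k+25)}.
\]
\end{lemma}

\begin{proof}
Let $\cS$ be the $\bF$-span of the functions
\[
X^lQW_r\qquad(l<25nM,\ Q\in\cQ_k(e),\ r<M),
\]
regarded as $K$-valued functions on the grid. Restriction to a suitable set of $\rho_k(e,M)$ grid points is injective on $\cS$. At each grid point, multiplication by $G^M$ turns the elements of $\cS$ into polynomials of degree less than $(k+25)nM$. Therefore
\begin{equation}\label{Supper}
\dim\cS\le(k+25)nM\rho_k(e,M).
\end{equation}

For a lower bound we look at poles. A \emph{site} is a pair $(j,a)$, with $j$ a $\gamma$-good index and $a\in\bF_q$. There are at least $nq/2$ sites. To a site we attach the point $X_0=\beta_j-a^P$, the local parameter $U=X-X_0$, and the grid points $(a,\bu')$ with $\bu'\in\Omega_{k-1}(X_0)$. By the \emph{pole order} of an element of $\cS$ at the site, we mean the largest order of its pole at $X_0$ over these grid points. At each of them $G$ has a simple zero at $X_0$, so $W_r$ has pole order at most $r$.

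Fix a site $(j,a)$. At the attached grid points, $\Psi_\bu^{-1}$ is a non-zero constant times $U^{-s_j}\psi$, where
\[
\psi=\sum_{l\ge0}\psi_l(\bu')U^l,\qquad\psi_0=1.
\]
Here $\psi$ is the series \eqref{taylor} for $\bu'$, multiplied by a unit of $\bF[[U]]$ which does not depend on $\bu'$. Consequently the functions
\begin{equation}\label{leading}
Q\psi_i\qquad(Q\in\cQ_{k-1}(e),\ i<N)
\end{equation}
on $\Omega_{k-1}(X_0)$ span a space of dimension at least $\tau_{k-1}(N)$.

We claim that, for each integer $1\le\mu\le M/2$ and each function $Q\psi_i$ in \eqref{leading}, there is an element of $\cS$ which equals
\[
U^{-\mu}\big(Q\psi_i+O(U)\big)
\]
at the site $(j,a)$, and has pole order less than $\mu$ at every other site. To see this, put $r=\mu+i$, and consider the operator
\[
\cD=\Big(\prod_{l<i}(U\partial+s_j+r-l)\Big)\partial^r=\sum_{t=0}^i\lambda_tU^t\partial^{r+t},
\]
where $\lambda_t\in\bF$. As $N\le M/4$, all of the orders $r+t$ are less than $M$. We have
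\[
\partial^r(U^{-s_j}\psi)=\sum_{l\ge0}(l-s_j)_r\,\psi_lU^{l-s_j-r},
\]
and the product in $\cD$ multiplies the term of index $l$ by $(l)_i$. Hence
\[
\cD(U^{-s_j}\psi)=U^{-s_j-\mu}\big(\kappa\psi_i+O(U)\big),\qquad\kappa=i!\,(i-s_j)_r.
\]
Since $j$ is $\gamma$-good and $i,r<M<\gamma p$, the integers $i-\sigma_j-t$ with $t<r$ lie strictly between $-p$ and $0$. Thus $\kappa\ne0$ in $\bF$. Dividing by $U^{-s_j}\psi$, we find that at our site
\begin{equation}\label{localelement}
\sum_{t=0}^i\lambda_t(r+t)!\,U^tW_{r+t}=U^{-\mu}\big(\kappa\psi_i+O(U)\big).
\end{equation}

We now apply Proposition \ref{interp} with $J=2N$. This is permissible, since $nPJ\ge e$, $100nP\le e/2$, and
\[
100P^2J\le\frac{50P^2Me}{q}=\frac{50Me}{p}\le\frac e2.
\]
Together with the Chinese remainder theorem, it provides polynomials $R_t(X,u_1)$, with
\[
\deg_{u_1}R_t<e,\qquad\deg_XR_t<98nNq/e<25nM,
\]
such that $R_t(X,a)\equiv U^t\pmod{U^{2N}}$, and such that $R_t(X,a')$ vanishes to order at least $2N$ at $\beta_{j'}-(a')^P$ for every other site $(j',a')$. Then
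\[
\kappa^{-1}Q(u_2,\dots,u_k)\sum_{t=0}^i\lambda_t(r+t)!\,R_t(X,u_1)W_{r+t}
\]
lies in $\cS$. As $r+t-2N<\mu$ for all $t\le i$, it follows from \eqref{localelement} that this element has the properties claimed.

For each site, choose $\tau_{k-1}(N)$ linearly independent functions from \eqref{leading}, and take the corresponding elements of $\cS$ for every $1\le\mu\le M/2$. All of these elements are linearly independent. Indeed, given a non-trivial combination, take the largest $\mu$ that occurs and a site with which it occurs. The coefficient of $U^{-\mu}$ at that site is then non-zero. Therefore
\[
\dim\cS\ge\frac M2\cdot\frac{nq}2\cdot\tau_{k-1}(N),
\]
and comparison with \eqref{Supper} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Put $N_0=\lceil e/(nP)\rceil$ and $\delta_0=1$, and for $1\le i\le k$ put
\[
M_i=4\lceil q/e\rceil N_{i-1},\qquad N_i=2M_i,\qquad\delta_i=\frac{\delta_{i-1}}{8(i+25)}.
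\]
Then
\[
M_i\le M_k\le\Big(\frac{16q}e\Big)^k\frac e{nP}\le M.
\]
Suppose that $\tau_{i-1}(N_{i-1})\ge\delta_{i-1}q^{i-1}$, as is the case for $i=1$. Lemma \ref{step} gives $\rho_i(e,M_i)\ge2\delta_iq^i$. As $n/q$ is sufficiently small, Lemma \ref{special} then gives $\tau_i(N_i)\ge\delta_iq^i$. By induction,
\[
\rho_k(e,M)\ge\rho_k(e,M_k)\ge\delta_kq^k.\qedhere
\]
\end{proof}

\section{Characters which are constant on linear polynomials}

We first prove an algebraic form of Theorem \ref{main}. Let $\alpha_1,\dots,\alpha_n\in\bF$ be distinct, let $0\le E_j<q$ be integers, and put
\[
\Phi(z)=\prod_{j=1}^n(z-\alpha_j)^{E_j}.
\]
We use the notation of \S\ref{setup} with
\[
\beta_j=\alpha_j^P,\qquad s_j=\lfloor E_j/P\rfloor.
\]
Thus $\sigma_j$ is the middle one of the $m$ digits of $E_j$ in base $p$, and
\begin{equation}\label{factor}
\Phi(z)=\Theta(z)\Psi(z^P),\qquad\deg\Theta\le nP,\qquad\deg\Psi\le nq/P,
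\end{equation}
where $\Theta$ is a monic polynomial. Let $Z\subseteq\bF_q$ be a set containing every $\alpha_j$ that lies in $\bF_q$.

\begin{prop}\label{algebraic}
For each $0<\eps<1$ there exists $0<\gamma<1/14$ such that the following holds whenever $p$ is sufficiently large in terms of $\eps$. Suppose that
\[
\sqrt q/2\le n\le p^{1-\eps}P,\qquad|Z|\le p^{-\eps}q,
\]
and that at least $(1-6\gamma)n$ indices $j$ are $\gamma$-good. Then $\Phi$ is not constant on $\bF_q\setminus Z$.
\end{prop}

\subsection{A relation on the grid}
The construction below is modelled on \cite[Proposition 3.1]{Coc2026}.

\begin{lemma}\label{relation}
Suppose that $\Phi$ is constant on $\bF_q\setminus Z$. Let $k\ge1$ and $1\le M\le p$, and let $e$ be an even integer with $2(|Z|+nP)\le e\le q$. Suppose that
\begin{equation}\label{count}
\frac nq+\frac n{PM}+\frac{Mn^2P}{qe}<\frac1{2^{k+1}k^2}.
\end{equation}
Then there exist non-zero elements $B\in\cV_k(e,M)$ and $Q\in\cQ_k(e)[X]$ such that $B-Q\Psi_\bu$ vanishes on the grid.
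\end{lemma}

\begin{proof}
Let $\zeta$ be the value of $\Phi$ on $\bF_q\setminus Z$. Put
\[
\Lambda^*=\prod_{i=1}^k\prod_{c\in Z}(X^{pP}+u_i-c),\qquad\Theta^*=\prod_{i=1}^k\Theta(X^{pP}+u_i),
\]
and
\[
\Sigma=\sum_{r<M}(X^q-X)^rW_r,\qquad\Pi=(X^q-X)^M.
\]
We claim that, for each $\bu\in\bF_q^k$,
\begin{equation}\label{congruence}
G^M\Lambda^*\big(\Theta^*\Psi_\bu-\zeta^k\Sigma\big)\equiv0\pmod\Pi
\end{equation}
in $\bF[X]$. Let $b\in\bF_q$ and $X_0=b^P$. Modulo $(X-X_0)^M$, we have
\[
X^{pP}\equiv b\qquad\text{and}\qquad X^q-X\equiv X_0-X.
\]
If some $b+u_i$ lies in $Z$, then $(X-X_0)^M$ divides $\Lambda^*$, while $G^M\Sigma$ is a polynomial. Otherwise $G(X_0,\bu)\ne0$, and Taylor's formula gives
\[
\frac1{\Psi_\bu(X_0)}\equiv\sum_{r<M}\frac{\partial^r(\Psi_\bu^{-1})}{r!}(X_0-X)^r\equiv\frac{\Sigma}{\Psi_\bu}\pmod{(X-X_0)^M}.
\]
In this case \eqref{factor} yields
\[
\Theta^*\Psi_\bu\equiv\Sigma\prod_{i=1}^k\Theta(b+u_i)\Psi\big((b+u_i)^P\big)=\zeta^k\Sigma.
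\]
As $X_0$ runs through $\bF_q$ with $b$, this proves \eqref{congruence}.

Let $A\in\cQ_k(e/2)[X]$ have degree less than $qM$ in $X$. There are $2^{-k}e^kqM$ coefficients to be chosen. Let $Q\in\cQ_k(e)[X]$ be the remainder of $A\Lambda^*\Theta^*$ on division by $\Pi$. Using Lemma \ref{span}, write
\[
\zeta^kA\Lambda^*\Sigma=\sum_{V\in\cB}c_V(X)V,
\]
where the polynomials $c_V$ are chosen to depend linearly on $A$. Let $\bar c_V$ be the remainder of $c_V$ on division by $\Pi$, and put $B=\sum_V\bar c_VV$. We require that
\[
\deg_XQ<qM-kn(M+q/P)\qquad\text{and}\qquad\deg\bar c_V<qM-knM\quad(V\in\cB).
\]
The number of linear conditions that this imposes on $A$ is at most
\[
e^kkn(M+q/P)+knM(e^k+kMnPe^{k-1}),
\]
which is less than $2^{-k}e^kqM$ by \eqref{count}. So they are met by some $A\ne0$.

For each $\bu\in\bF_q^k$, the polynomial $G^M(B-Q\Psi_\bu)$ is divisible by $\Pi$, by \eqref{congruence}. Its degree is less than $qM$, by \eqref{degrees} and \eqref{factor}, so it is zero. Finally, $\Lambda^*\Theta^*$ is a product of polynomials each of which is monic in one of the $u_i$, so it is not a zero divisor in $(\bF[X]/(\Pi))[\bu]$. Hence $Q\ne0$. Since $e\le q$, the polynomial $Q$ does not vanish on the whole grid, and therefore $B\ne0$.
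\end{proof}

\subsection{An upper bound for the rank}

\begin{lemma}\label{upper}
Let $0<\gamma<1/14$, and suppose that at least $(1-6\gamma)n$ indices $j$ are $\gamma$-good. Let $C\ge2$ be an integer, and put $e'=(C+1)e$ and $M'=(C+1)M$. Suppose that
\[
nP\le e\le MnP\qquad\text{and}\qquad M'\le\gamma^2p/4,
\]
and that the conclusion of Lemma \ref{relation} holds. Then
\[
\rho_k(e',M')\le2(e')^k+k\Big(7\gamma+\frac{2k}C\Big)M'nP(e')^{k-1}.
\]
\end{lemma}

\begin{proof}
Put $F=B-Q\Psi_\bu$. The polynomials $U_{ij}=X+u_i^P-\beta_j$ are pairwise non-associate primes of $K[\bu]$. Let $v_{ij}$ be the corresponding valuations on $K(\bu)$. By \eqref{degrees}, the product $G^MB$ is a non-zero element of $K[\bu]$ whose degree in $u_i$ is at most $e+nPM\le2nPM$. So for each $i$ the integers $v_{ij}(B)+M$ are non-negative, and their sum over $j$ is at most $2nM$. The number of $j$ with $v_{ij}(B)\ge\gamma p/2$ is therefore at most $4nM/(\gamma p)\le\gamma n$. For each $i$, we may thus choose a set $J_i$ of $n'=\lceil(1-7\gamma)n\rceil$ indices, all $\gamma$-good, such that
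\[
-M\le v_{ij}(B)<\gamma p/2\qquad(j\in J_i).
\]

Let $j\in J_i$. Then $v_{ij}(Q\Psi_\bu)\ge s_j\ge\gamma p$, so $v_{ij}(F)=v_{ij}(B)$. As $\partial U_{ij}=1$, applying $\partial$ lowers $v_{ij}$ by exactly $1$ whenever this valuation is not a multiple of $p$. Now $v_{ij}(F/\Psi_\bu)$ is congruent modulo $p$ to $v_{ij}(B)-\sigma_j$, and
\[
-p<v_{ij}(B)-\sigma_j-t<0\qquad(t<CM).
\]
Consequently
\begin{equation}\label{valuations}
v_{ij}(\nabla^tF)=v_{ij}(F)-t\qquad(j\in J_i,\ t<CM).
\end{equation}

Let $\cR$ be the $K$-span of the monomials in $\cQ_k(Ce)$ having some exponent less than $n'P$. Then
\[
\dim\cR=(Ce)^k-(Ce-n'P)^k\ge kn'P\big((C-1)e\big)^{k-1}.
\]
No non-zero element of $\cR$ is divisible by $\prod_i\prod_{j\in J_i}U_{ij}$, as one sees from the lexicographically leading monomial. It follows that the map
\[
(R_t)_{t<CM}\mapsto\sum_{t<CM}R_t\nabla^tF
\]
is injective on $\cR^{CM}$. Indeed, if $t$ is largest with $R_t\ne0$, then $v_{ij}(R_t)=0$ for some $i$ and some $j\in J_i$, and by \eqref{valuations} the term $R_t\nabla^tF$ has strictly smaller valuation than all of the others.

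The image of this map vanishes on the grid, because $F$ does and $\nabla$ commutes with specialising $\bu$. It lies in the $K$-span of $\cV_k(e',M')$ and $\cQ_k(e')\Psi_\bu$, since $\nabla W_r=(r+1)W_{r+1}$ and $\nabla\Psi_\bu=0$. By Lemma \ref{span}, this span has dimension at most $2(e')^k+kM'nP(e')^{k-1}$. We obtain an upper bound for $\rho_k(e',M')$ by subtracting
\[
CM\dim\cR\ge(1-7\gamma)\Big(\frac{C-1}{C+1}\Big)^kkM'nP(e')^{k-1},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{algebraic}]
Put $k=\lceil8/\eps\rceil+1$. Choose $0<\gamma<1/14$ and an integer $C\ge2$, depending only on $k$, such that
\begin{equation}\label{constants}
2k\cdot16^k\Big(7\gamma+\frac{2k}C\Big)<\frac{\delta_k}2.
\end{equation}
Suppose for a contradiction that $\Phi$ is constant on $\bF_q\setminus Z$. Put
\[
M=\lceil p^{\eps/2}n/P\rceil,\qquad M'=(C+1)M,
\]
and let $e$ be the least positive even integer for which $e'=(C+1)e$ satisfies
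\[
M'nP(e')^{k-1}\ge16^kq^k.
\]
As $\sqrt q/2\le n\le p^{1-\eps}P$, we have
\[
M\le2p^{1-\eps/2}\qquad\text{and}\qquad p^{\eps/2}/4\le MnP/q\le2p.
\]
Thus $e\to\infty$ with $p$, and $(q/e)^{k-1}\asymp_\eps MnP/q$. In particular,
\[
p^{-\eps/8}q\ll_\eps e=o(q),
\]
and by the minimality of $e$ we have
\begin{equation}\label{minimal}
M'nP(e')^{k-1}\le2\cdot16^kq^k.
\end{equation}

We check the remaining hypotheses. First,
\[
|Z|+nP\le2p^{-\eps}q=o(e),\qquad M'=o(p),\qquad e\le q\le MnP.
\]
Next, $n/q\le1/p$ and $n/(PM)\le p^{-\eps/2}$. Since $P\ge p$, we also have
\[
n^3\le p^{3-3\eps}P^3\le p^{-3\eps}q^2,
\]
whence
\[
\frac{Mn^2P}{qe}\le\frac{2p^{\eps/2}n^3}{qe}\ll_\eps p^{-2\eps}.
\]
So \eqref{count} holds for large $p$, and Lemmas \ref{relation} and \ref{upper} apply. Together with \eqref{constants} and \eqref{minimal}, they give
\[
\rho_k(e',M')\le\big(\delta_k/2+o(1)\big)q^k.
\]
However, Proposition \ref{lower} applies to $e'$ and $M'$, and gives $\rho_k(e',M')\ge\delta_kq^k$. This is the required contradiction.
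\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may assume that $\eps<1$. Let $\gamma$ be as in Proposition \ref{algebraic}, and put $Z=\bF_q\setminus\cC$. If the theorem fails, then there is a character $\chi$ modulo $h$, of prime order $\ell$, which is constant on $\{x-c:c\in\cC\}$.

Let $h_1,\dots,h_r$ be the monic irreducible factors of $h$, let $d_i=\deg h_i$, and let $\vartheta_i\in\bF$ be a root of $h_i$. Evaluation at these roots identifies $(\bF_q[x]/(h))^\times$ with $\prod_i\bF_{q^{d_i}}^\times$. After deleting some of the $h_i$, we may assume that $\chi$ is non-trivial on every factor of this product. Then $\ell\mid q^{d_i}-1$ for all $i$, and in particular $\ell\ne p$. Put $n=d_1+\dots+d_r$. By Lemma \ref{weil},
\[
q/2\le|\cC|-|Z|\le(n-1)\sqrt q,
\]
so that $\sqrt q/2\le n\le p^{1-\eps}P$.

Identify the complex $\ell^{\mathrm{th}}$ roots of unity with those in $\bF$. There are then integers $b_i$, prime to $\ell$, such that for $1\le t<\ell$ we have
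\[
\chi^t(y)=\prod_{i=1}^ry(\vartheta_i)^{a_i},\qquad\text{where}\quad a_i=(q^{d_i}-1)\{tb_i/\ell\}.
\]
Write $a_i=\sum_{l<d_i}a_{il}q^l$ in base $q$. For $c\in\cC$,
\[
\chi^t(x-c)=\pm\prod_{i=1}^r\prod_{l<d_i}\big(c-\vartheta_i^{q^l}\big)^{a_{il}},
\]
where the sign does not depend on $c$. This product has the form $\Phi(c)$, with the $\alpha_j$ being the $n$ roots of $h_1\cdots h_r$ and the $E_j$ being the $a_{il}$. So $\Phi$ is constant on $\bF_q\setminus Z$.

It remains to choose $t$ so that most indices are $\gamma$-good. The expansion of $\{tb_i/\ell\}=a_i/(q^{d_i}-1)$ in base $p$ repeats the $md_i$ digits of $a_i$. Hence each $\sigma_j$ has the form
\[
\sigma_j=\lfloor p\{tb/\ell\}\rfloor,
\]
where $b$ is one of the $b_i$ times a power of $p$, and does not depend on $t$. As $t$ varies, $\{tb/\ell\}$ runs through $1/\ell,\dots,(\ell-1)/\ell$. At most $3\gamma\ell\le6\gamma(\ell-1)$ of these numbers lie outside $[2\gamma,1-\gamma]$, and each of the others makes $j$ a $\gamma$-good index, provided that $\gamma p\ge1$. By averaging, there is a choice of $t$ for which at least $(1-6\gamma)n$ indices are $\gamma$-good. This contradicts Proposition \ref{algebraic}, and Theorem \ref{main} is proved. \qed

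\subsection{Proofs of the corollaries}
Corollary \ref{line} is the case of Theorem \ref{main} in which $h$ is the minimal polynomial of $\alpha$ and $\cC=\bF_q$.

For Corollary \ref{powers}, write $f=\nu\prod_ih_i^{r_i}$, where $\nu\in\bF_q^\times$ and the $h_i$ are distinct monic irreducibles, and put $h=\prod_ih_i$. Let $\psi$ be a character of $\bF_q^\times$ of order $d$, and let $\mathrm N_i$ be the norm from $\bF_q[x]/(h_i)$ to $\bF_q$. The character $\chi=\prod_i(\psi\circ\mathrm N_i)^{r_i}$ modulo $h$ is non-trivial, because the norms are surjective and some $r_i$ is not divisible by $d$. As $\mathrm N_i(x-c)=(-1)^{\deg h_i}h_i(c)$, the value $\chi(x-c)$ is a constant multiple of $\psi(f(c))$. Now apply Theorem \ref{main}, with $\cC=\{c\in\bF_q:f(c)\ne0\}$.

Finally, the upper bounds in Corollary \ref{pointless} are supplied by Examples \ref{oddex} and \ref{evenex}. For even $m$, the lower bound follows from the Hasse--Weil inequality, which for a pointless curve of genus $g$ reads $p^m+1\le2gp^{m/2}$. For odd $m$, a pointless hyperelliptic curve of genus $g$ has an equation $y^2=f(x)$, where $f$ is squarefree of degree $2g+2$ and takes only non-square values. Corollary \ref{powers}, with $d=2$ and with $\eps/2$ in place of $\eps$, gives $2g+2>p^{(m+1)/2-\eps/2}$. Hence $g\ge p^{(m+1)/2-\eps}$ when $p$ is large. \qed

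\end{document}
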